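\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\bk}{\mathbf k}
\newcommand{\br}{\mathbf r}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}

\begin{document}
\noindent
{\bf Rank recurrences for random matrix averages at rational and irrational $\beta$}

\begin{quote}\small
Averages over $U(N)$ with a semi-classical weight obey recurrences in the rank $N$ whose order does not grow with $N$. We determine when this persists for $\beta$-ensembles. For every rational $\beta>0$ and every semi-classical weight, on the line or the circle, there is an algebraic recurrence whose order and degree depend only on $\beta$ and on the complexity of the weight. It comes from Schlesinger transformations of an isomonodromic system whose size is governed by the denominator of $\beta/2$. For irrational $\beta$, averages of PIII$'$, PV and PVI type generically obey no algebraic recurrence of any order.
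\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\subsection{Motivations and objectives}
Forrester and Witte \cite{FW03} showed that several averages over $U(N)$ and over the Gaussian unitary ensemble can be computed by recurrences in $N$, with auxiliary quantities governed by discrete Painlev\'e equations. Related recurrences are due to Borodin \cite{Bo03} and to Adler and van Moerbeke \cite{AvM03}. The theory has since been extended to regular semi-classical weights on the circle, where the discrete Garnier system appears \cite{FW06,Wi09}, and to Laguerre averages (see e.g.~\cite{HDC20}). All of this concerns the Dyson index $\beta=2$, for which the averages are determinants.

Less is known for other $\beta$. For $\beta=1,4$ there is the Pfaffian theory \cite{AvM01}. For general $\beta$ there are linear systems, but their size grows with $N$ \cite{FI10}. For even $\beta$ Rumanov \cite{Ru13} found a Lax pair at the soft edge and asked for an extension to other values; the case $\beta=6$ is developed in \cite{Ru14,GIKM,IP}. Sinclair \cite{Si26} has obtained Hirota equations for $\beta=L^2$ with $L$ even. We know of no earlier rank recurrence of bounded order for general semi-classical weights beyond the classical values of $\beta$.

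Our objective is to decide for which $\beta$ such recurrences exist. For $\beta>0$ and a complex valued weight $w$ put
\begin{equation}\label{tau}
\tau_N[w]=\int_{x_1<\dots<x_N}\prod_{l=1}^N w(x_l)\prod_{l<l'}|z_{l'}-z_l|^\beta\,dx,
\end{equation}
where either $z_l=x_l\in\mathbb R$ (the line) or $z_l=e^{ix_l}$ with $-\pi<x_l<\pi$ (the circle). Call $w$ \emph{semi-classical of class $n$} if it has absolutely convergent moments, vanishes outside at most $n$ disjoint open intervals, and satisfies $w'(x)=R(z)w(x)$ on each of them. Here $R$ is a single rational function of degree at most $n$, with no pole in these intervals. Jumps, algebraic singularities and essential singularities at the end points are all allowed, so every weight in \cite{FW03} is included.

\begin{theorem}\label{th1}
Let $\beta>0$ be rational and $n\ge1$. There are integers $D,N_0$, depending only on $\beta$ and $n$, with the following property. For each $k$, the points $(\tau_N[w],\dots,\tau_{N+k}[w])$, with $N\ge N_0$ and $w$ of class $n$, all lie on one algebraic subset of $\cc^{k+1}$ defined over $\qq$ and of dimension at most $D$. In particular there is a nonzero polynomial $P$ with integer coefficients such that
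\begin{equation}\label{rec}
P(\tau_N[w],\tau_{N+1}[w],\dots,\tau_{N+D}[w])=0
\end{equation}
for all $N\ge N_0$ and all $w$ of class $n$. The same holds for the normalized averages $\tau_N[w]/\tau_N[w_0]$, with $w_0\ge 0$ a nonzero weight of class $n$.
\end{theorem}

The hypothesis on $\beta$ cannot be weakened. Write $\langle\cdot\rangle_{{\rm C}\beta{\rm E}_N}$ for the average over the circular $\beta$-ensemble, which is $w_0=1$ on the circle.

\begin{theorem}\label{th2}
Let $\beta>0$ be irrational. Let $f=\sum f_kz^k$ and $g=\sum g_kz^k$ be holomorphic near the closed unit disc, with $f_0=g_0=1$ and $f_kg_k\ne0$ for infinitely many $k$. Put
\begin{equation}\label{fg}
\tau_N(t)=\Big\langle\prod_{l=1}^N f(tz_l)g(1/z_l)\Big\rangle_{{\rm C}\beta{\rm E}_N}.
\end{equation}
For all $|t|<1$ outside a countable set, there is no nonzero complex polynomial $P$, in any number of variables, such that $P(N,\tau_N(t),\dots,\tau_{N+k}(t))=0$ for all large $N$.
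\end{theorem}

A typical case is $f=g=e^z$, for which (\ref{fg}) equals
$$
\Big\langle\prod_{l=1}^N e^{\sqrt t\,(z_l+1/z_l)}\Big\rangle_{{\rm C}\beta{\rm E}_N}.
$$
At $\beta=2$ this is a PIII$'$ $\tau$-function, computed by the discrete Painlev\'e II equation. The two theorems show that for generic $t$ it obeys an algebraic recurrence in $N$ \emph{if and only if $\beta$ is rational}.

Behind Theorem \ref{th1} is a first order rational recurrence for a finite list of auxiliary quantities (Proposition \ref{p.rec}). This is the shape the recurrences have in \cite{FW03}. In contrast to the case $\beta=2$, we do not obtain closed formulas for the recurrence, nor a numerical value for $D$.

\subsection{Strategy}
Let $\kappa=\beta/2$, and let the weight have $m$ algebraic singularities. Inserting $\prod_l(z-x_l)^{-\kappa}$ into the integral gives a solution of a Belavin--Polyakov--Zamolodchikov equation \cite{DF84,Ka93}. Continuation in $z$ shifts the numbers of particles between consecutive singularities, and multiplies by powers of $\omega=e^{2\pi i\kappa}$. Iorgov, Lisovyy and Teschner \cite{ILT} showed, for conformal blocks at central charge $c=1$, that a Fourier sum over such shifts turns the monodromy into $2\times2$ matrices. Bershtein, Grigorev and Shchechkin \cite{BGS} extended this to the $(1,k)$ models, where the Riemann--Hilbert problem no longer has a unique solution. We use the same idea, together with the familiar fact that a quantum torus at a root of unity has finite dimensional representations. For $\kappa=p/q$, summing over residue classes modulo $q$ gives monodromy matrices of size $2q^{m-2}$, which are periodic in $N$.

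Two steps then give the recurrence. First, ranks $N$ and $N+q$ are related by a Schlesinger transformation. It can be read off from one local expansion, which replaces the missing uniqueness, and it yields an analogue of the Toda equation. Second, the derivatives of high order are rational functions of those of low order. Both steps rest on a Wronskian zero estimate of the kind used in transcendence theory \cite{BB85}.

For irrational $\beta$ the Taylor coefficients of (\ref{fg}) are rational functions of $N$, with poles in infinitely many classes modulo $\zz$. As in H\"older's argument for the gamma function, counting poles rules out an algebraic relation.

\subsection{Paper outline}
Section 2 constructs the isomonodromic system. Section 3 derives the recurrence for generic weights with real algebraic singularities, and Section 4 deduces Theorem \ref{th1}. Theorem \ref{th2} is proved in Section 5. The last section contains applications to gap probabilities.

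\section{The sequence of isomonodromic vectors $\{Y_N(z)\}$}
In Sections 2--4, $\kappa=\beta/2=p/q$ in lowest terms and $\omega=e^{2\pi i\kappa}$. Take $m\ge2$ points $t_1<\dots<t_m$, and write $\partial_j=\partial/\partial t_j$. These points cut the line into intervals $J_0,\dots,J_m$, with $J_j=(t_j,t_{j+1})$ for $1\le j<m$. For $\bk=(k_1,\dots,k_{m-1})\in\zz_{\ge0}^{m-1}$, let $\int_\bk$ denote integration over $x_1<\dots<x_{|\bk|}$, with $k_j$ of the points in $J_j$. For exponents $a_j>0$ put
$$
d\mu=\prod_{l,j}|x_l-t_j|^{a_j}\prod_{l<l'}(x_{l'}-x_l)^{2\kappa}\,dx,\qquad Z_\bk(a)=\int_\bk d\mu .
$$
For $\br\in(\zz/q\zz)^{m-1}$ define
\begin{equation}\label{T}
T_{N,\br}=\sum_{|\bk|=N,\ \bk\equiv\br}\xi^\bk Z_\bk(a),\qquad a=(b_1-\kappa N,b_2,\dots,b_m),
\end{equation}
where $\xi^\bk=\prod_j\xi_j^{k_j}$. The sum $T_N=\sum_\br T_{N,\br}$ is (\ref{tau}) for the weight equal to $\xi_j\prod_i|x-t_i|^{a_i}$ on $J_j$. The dependence of $a_1$ on $N$ is what the circle requires.

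Call the data $(N,b,\xi)$ \emph{admissible} if $N>mq$, all $\xi_j\ne0$, all $a_j>0$, and the real numbers $1,b_1,\dots,b_m$ are linearly independent over $\qq$. There are then $d=q^{m-2}$ classes $\br$ with $|\br|\equiv N$, and for each of them the sum (\ref{T}) is non-empty. The same is true for $N-1$.

\begin{lemma}\label{l.ind}
For fixed $a_j>0$, the $Z_\bk(a)$ with $|\bk|=N$ are linearly independent functions of $t$.
\end{lemma}

\begin{proof}
For $m=2$ there is a single positive integral. For $m>2$ let $t_2\to t_1$. By rescaling the particles in $J_1$ and dominated convergence, $Z_\bk$ is asymptotic to a positive constant times
$$
(t_2-t_1)^{k_1(a_1+a_2+1)+\kappa k_1(k_1-1)}\,Z_{(k_2,\dots,k_{m-1})}.
$$
The last factor refers to the points $t_1,t_3,\dots,t_m$, with exponent $a_1+a_2+2\kappa k_1$ at $t_1$. The power of $t_2-t_1$ increases strictly with $k_1$. So in a linear relation the terms with least $k_1$ give a relation for $m-1$ points, and induction applies.
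\end{proof}

For ${\rm Im}\,z>0$ define, with principal branches,
\begin{align*}
\psi_\bk(z)&=\int_\bk\prod_l(z-x_l)^{-\kappa}\,d\mu,\\
\phi^j_\bk(z)&=(\omega-1)\int_{t_j}^z dy\,(z-y)^{-\kappa}\prod_i(y-t_i)^{a_i}\int_\bk\prod_l(y-x_l)^{2\kappa}(z-x_l)^{-\kappa}\,d\mu .
\end{align*}
The $y$-integral runs along the straight segment when $0<\kappa<1$. With the factor $\omega-1$ it equals, up to sign, an integral over a loop from $t_j$ around $z$, and this defines it for all ${\rm Re}\,\kappa>0$. For ${\rm Im}\,z<0$ put $\bar\psi_\bk(z)=\overline{\psi_\bk(\bar z)}$, and similarly for $\bar\phi^j_\bk$.

Let $\epsilon_j=e^{i\pi(a_{j+1}+\dots+a_m)}$ and $K_j=\sum_{i\ge j}k_i$, with $k_0=k_m=0$. Let $e_j$ be the $j$th unit vector, and set $\phi_{\bk-e_j}=0$ when $k_j=0$. We claim that
\begin{align}
\phi^j_{\bk-e_j}-\phi^{j+1}_{\bk-e_j}&=\epsilon_j(\omega^{K_j}-\omega^{K_{j+1}})\psi_\bk &&(1\le j<m),\label{i}\\
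\bar\psi_\bk&=\omega^{K_j}\psi_\bk-\epsilon_j^{-1}\phi^j_{\bk-e_j} &&\text{across }J_j\quad(0\le j\le m),\label{ii}\\
\bar\phi^j_\bk&=-\epsilon_j^{-2}\omega^{-K_j-1}\phi^j_\bk &&\text{across }J_j\quad(1\le j\le m),\label{iii}\\
\bar\phi^j_\bk&=-\epsilon_{j-1}^{-2}\omega^{-K_j}\phi^j_\bk &&\text{across }J_{j-1}\quad(1\le j\le m),\label{iv}
\end{align}
where ``across'' means that the two sides are analytic continuations of each other through the interval.

Suppose first that $0<\kappa<1$. By Cauchy's theorem the left side of (\ref{i}) is the integral with $y$ on the upper side of $J_j$. Regard $y$ as one more particle. Each $x_l>y$ contributes a phase $\omega$, so summing over the position of $y$ gives the factor $\epsilon_j(\omega-1)(\omega^{K_{j+1}}+\dots+\omega^{K_j-1})$. This is (\ref{i}).

Next take $z\in J_j$. Let $G_h$ be the part of $\int_\bk\prod_l|z-x_l|^{-\kappa}d\mu$ in which exactly $h$ particles lie to the right of $z$. The same count of phases gives the boundary values
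$$
\psi_\bk=\sum_he^{-i\pi\kappa h}G_h,\qquad\bar\psi_\bk=\sum_he^{i\pi\kappa h}G_h,\qquad
\phi^j_{\bk-e_j}=\epsilon_j\sum_he^{-i\pi\kappa h}(\omega^{K_j}-\omega^h)G_h,
$$
and (\ref{ii}) follows. The continuation of $\bar\psi_\bk$ through $J_j$ is obtained by bending $J_j$ into an arc above $z$. Hence both sides of (\ref{i}) and (\ref{ii}) are holomorphic in $\kappa$, and the identities hold for all $\kappa>0$.

On a bounded interval, (\ref{ii}) and (\ref{i}) give
$$
\phi^j_\bk=\epsilon_j(\omega^{K_j+1}\psi_{\bk+e_j}-\bar\psi_{\bk+e_j})\ \text{ across }J_j,\qquad
\phi^j_\bk=\epsilon_{j-1}(\omega^{K_j}\psi_{\bk+e_{j-1}}-\bar\psi_{\bk+e_{j-1}})\ \text{ across }J_{j-1}.
$$
Comparison with the complex conjugates yields (\ref{iii}) and (\ref{iv}). On $J_0$ and $J_m$ the integrand has constant phase, and these two identities are read off directly.

Now fix admissible data and define
$$
\Psi_\br=\sum_{|\bk|=N,\ \bk\equiv\br}\xi^\bk\psi_\bk,\qquad
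\Phi^j_\br=\sum_{|\bk|=N-1,\ \bk\equiv\br}\xi^\bk\phi^j_\bk,\qquad
Y_N=(\Psi_\br,\Phi^1_{\br'}),
$$
where $|\br|\equiv N$ and $|\br'|\equiv N-1$. Thus $Y_N$ has $2d$ components. Deforming the contours continues $Y_N$ holomorphically to $t$ in a small polydisc $U$ about a real point, and along every path in $z$ avoiding the $t_j$. (For $\Phi^1$ use (\ref{ii}).) Put
$$
A=\sum_ja_j,\qquad\rho_j=a_j+1-\kappa,\qquad\theta_0=-\kappa N,\qquad\theta_1=A+1+\kappa(N-2).
$$
The numbers $\rho_j$ and $\theta_1-\theta_0$ are irrational.

We need two limits along the ray $z=t_1+i\eta$, $\eta>0$. Substitute $y=t_1+u(z-t_1)$, and note that
$$
B(c):=(\omega-1)\int_0^1u^{c-1}(1-u)^{-\kappa}du=\frac{2\pi i\,e^{i\pi\kappa}\,\Gamma(c)}{\Gamma(\kappa)\Gamma(c+1-\kappa)}
$$
is nonzero for irrational $c>0$. Since $|y-x_l|/|z-x_l|$ is bounded, dominated convergence gives, for $|\bk|=N-1$,
\begin{align}
\phi^1_\bk&\sim B(A+1+2\kappa(N-1))\,Z_\bk(a)\,z^{\theta_1}&&(\eta\to\infty),\label{as1}\\
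\phi^1_\bk&\sim\gamma_N\,Z_\bk(a+\kappa e_1)\,(z-t_1)^{\rho_1}&&(\eta\to0),\label{as2}
\end{align}
where $\gamma_N=\epsilon_1e^{i\pi\kappa(N-1)}B(a_1+1)\prod_{i\ge2}(t_i-t_1)^{b_i}$. Note that $a+\kappa e_1$ is the exponent vector in (\ref{T}) for rank $N-1$, and that $\gamma_{N+q}/\gamma_N$ is a rational function of $a_1$ over $\qq$.

\begin{prop}\label{p.mon}
The components of $Y_N$ are linearly independent functions of $(z,t)$. The monodromy of $Y_N$ in $z$ is given by matrices independent of $t$, which are the same for $Y_N$ and $Y_{N+q}$. The local monodromy is diagonalizable, with eigenvalues $1,e^{2\pi i\rho_j}$ at $t_j$ and $e^{2\pi i\theta_0},e^{2\pi i\theta_1}$ at $\infty$, each of multiplicity $d$.
\end{prop}

\begin{proof}
We have $\psi_\bk\sim Z_\bk(a)z^{\theta_0}$ at infinity, and $\theta_1>\theta_0$. So independence follows from (\ref{as1}) and Lemma \ref{l.ind}.

Since $\omega^q=1$, the coefficients in (\ref{i})--(\ref{iv}) depend only on $\bk$ modulo $q$. These identities can therefore be summed against $\xi^\bk$ over each class. By (\ref{i}) each $\Phi^j$ differs from $\Phi^1$ by a combination of the $\Psi$. The other identities then show that crossing any $J_j$ turns $Y_N$ into a constant matrix times its barred version. Under $N\mapsto N+q$ the exponent $a_1$ drops by the integer $p$. It enters these matrices only through $\epsilon_0^2$, which is unchanged.

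A positive loop around $t_j$ goes down through $J_{j-1}$ and up through $J_j$. By (\ref{iii}) and (\ref{iv}) it multiplies $\Phi^j$ by $\epsilon_{j-1}^2\epsilon_j^{-2}\omega^{-1}=e^{2\pi i\rho_j}$. By (\ref{i}) and (\ref{ii}) it fixes $\Psi$ modulo the $\Phi^j$. A large loop goes down through $J_0$ and up through $J_m$. It multiplies $\Psi$ by $\omega^{-N}$, and it multiplies $\Phi^1$ by $\epsilon_0^2\omega^{N-2}=e^{2\pi i\theta_1}$ modulo the $\Psi$. In each case the two eigenvalues are distinct, so the matrix is diagonalizable.
\end{proof}

Let $V=\cc^{2d}$. For a vector function $g$ and $v\in V$ write $g_v=v\cdot g$, so that the monodromy acts on $v$. Denote the eigenspaces in Proposition \ref{p.mon}, in the order listed, by $V_j^0,V_j^1$ and $V_\infty^0,V_\infty^1$. Then $V_\infty^0$ corresponds to the components $\Psi$, and $V_1^1$ to the components $\Phi^1$.

\begin{prop}\label{p.loc}
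The vector $Y=Y_N$ satisfies
\begin{equation}\label{bpz}
\partial_z^2Y=\sum_{j=1}^m\frac{a_j\partial_zY+\kappa\,\partial_jY}{z-t_j}.
\end{equation}
For $v\in V_j^i$ the function $(z-t_j)^{-i\rho_j}Y_v$ is holomorphic at $z=t_j$ $(i=0,1)$. For $v\in V_\infty^i$ the function $z^{-\theta_i}Y_v$ is holomorphic at $\infty$. Moreover
\begin{equation}\label{exp}
\Psi_\br=z^{\theta_0}\sum_{k\ge0}z^{-k}\mathcal A_kT_{N,\br},\qquad
\Phi^1_\br=\gamma_N(z-t_1)^{\rho_1}\sum_{k\ge0}(z-t_1)^k\mathcal B_kT_{N-1,\br}.
\end{equation}
Here $\mathcal A_0=\mathcal B_0=1$, and $\mathcal A_k,\mathcal B_k$ are linear differential operators in $t$ of order at most $k$. Their coefficients are fixed rational functions of $N,b,t$ over $\qq$.
\end{prop}

\begin{proof}
Let $\Omega$ be the full integrand of $\psi_\bk$, and put $S_i=\sum_l(z-x_l)^{-i}$. Differentiation gives
$$
\kappa\sum_l\frac{\partial}{\partial x_l}\frac{\Omega}{z-x_l}
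=\kappa\Big(S_2+\kappa S_1^2+\sum_{j,l}\frac{a_j}{(z-x_l)(x_l-t_j)}\Big)\Omega
=\Big(\partial_z^2-\sum_j\frac{a_j\partial_z+\kappa\partial_j}{z-t_j}\Big)\Omega .
$$
As $\Omega$ vanishes on the boundary of the domain of integration, $\psi_\bk$ satisfies (\ref{bpz}). By (\ref{ii}), so does $\phi^1_\bk$.

For real $t$ and $z$ in either half plane, the integrals are $O((1+|z|)^M|{\rm Im}\,z|^{-M})$, with an integer $M$ independent of $t$. Such a bound excludes essential singularities. Indeed, let $F$ be single valued near $z=0$ with $F=O(|{\rm Im}\,z|^{-M})$. Then $\oint_{|z|=r}F(z)(z^2-r^2)^Mz^kdz$ is a polynomial in $r$ of degree at most $2M$ and is $O(r^{M+k+1})$, so it vanishes for $k\ge M$. Hence each local eigenfunction is a power times a meromorphic function, first for real $t$ and then, by analyticity of the Laurent coefficients, for all $t\in U$.

Substituting a leading term $c(t)(z-t_j)^\rho$ into (\ref{bpz}) gives $\rho(\rho-\rho_j)=0$. To treat infinity, use translation invariance and homogeneity, namely $\sum_j\partial_jY=-\partial_zY$ and $\sum_jt_j\partial_jY=(N\theta_1-z\partial_z)Y$. These turn (\ref{bpz}) into
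$$
\partial_z^2Y=\Big(\sum_j\frac{a_j}{z-t_j}-\frac{2\kappa}z\Big)\partial_zY+\frac{\kappa N\theta_1}{z^2}Y+\frac{\kappa}{z^2}\sum_j\frac{t_j^2\,\partial_jY}{z-t_j},
$$
whose indicial roots are $\theta_0$ and $\theta_1$. This proves the statements on local behaviour.

The same equations express the $k$th coefficient of $\Psi_\br$, multiplied by $k(k+\theta_1-\theta_0)$, linearly in the earlier coefficients and their first derivatives. They do likewise for $\Phi^1_\br$, with the factor $k(k+\rho_1)$. These factors are nonzero. Together with (\ref{as2}) this gives (\ref{exp}).
\end{proof}

For $\beta=2$ the two components of $Y_N$ are, up to constants, an orthogonal polynomial multiplied by the weight, and its Cauchy transform. For even $\beta$ we have $\omega=1$, and the monodromy is the same as for $\beta=2$.

\section{The $\tau$-function sequence $\{T_{N,\br}(t)\}$}
In this section a quantity is called \emph{bounded} if it has a bound depending only on $\beta$ and $m$. Let $\KK$ be the field of meromorphic functions on $U$. For an integer $e$, let $H_e$ be the $\KK$-vector space spanned by the holomorphic vector functions $g(z,t)$ such that
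\begin{itemize}
\item $g$ has the same monodromy as $Y_N$;
\item $(z-t_j)^{-i\rho_j}g_v$ is holomorphic at $t_j$ for $v\in V_j^i$;
\item $z^{-\theta_i-e}g_v$ is holomorphic at $\infty$ for $v\in V_\infty^i$.
\end{itemize}
Thus $Y_N\in H_0$. With $\sigma(z)=\prod_j(z-t_j)$ put
$$
\DD_0=\sigma(z)\partial_z,\qquad\DD_j=\partial_j+\ell_j(z)\partial_z,\qquad\ell_j(z)=\frac{\sigma(z)}{\sigma'(t_j)(z-t_j)}.
$$
These vector fields are tangent to each hyperplane $z=t_i$, so they map $H_e$ into $H_{e+m-1}$.

We use two facts about determinants. The first is the usual Wronskian criterion. If the $r$ components of $g$ are linearly independent over $\cc$, then some $r$ words of length less than $r$ in $\DD_0,\dots,\DD_m$, applied to $g$, give a nonzero determinant. To see this, consider the span, over the meromorphic functions, of the words of length at most $i$ applied to $g$. It grows with $i$ until it is stable under all derivations. Its reduced echelon basis is then constant, so by independence the span is the whole space.

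For the second, let $W'\subset W\subset V$ be invariant under the monodromy, and let $r=\dim W/W'$. Let $d_j$, $d_\infty^0$, $d_\infty^1$ be the multiplicities of $e^{2\pi i\rho_j}$, $e^{2\pi i\theta_0}$, $e^{2\pi i\theta_1}$ on $W/W'$. Put
$$
\delta(W/W')=d_\infty^0\theta_0+d_\infty^1\theta_1-\sum_jd_j\rho_j .
$$
Suppose $g^1,\dots,g^r\in H_e$ vanish on $W'$, and let $v_1,\dots,v_r$ be a basis of $W/W'$. Changing to a basis of local eigenvectors at each singular point shows that
\begin{equation}\label{det}
\det[g^i_{v_k}]=\Pi(z)\prod_j(z-t_j)^{d_j\rho_j},\qquad\Pi\in\KK[z],\quad\deg\Pi\le\delta(W/W')+re.
\end{equation}
Taking determinants in the relation between the local monodromies shows that $\delta(W/W')$ is an integer. As $1,a_1,\dots,a_m$ are independent over $\qq$, this forces $d_j=d_\infty^1$ for every $j$. Hence
\begin{equation}\label{delta}
\delta(W/W')=\kappa N(d_\infty^1-d_\infty^0)+d_\infty^1\big(1-2\kappa-m(1-\kappa)\big).
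\end{equation}
In particular $|\delta(V)|$ is bounded.

\begin{lemma}\label{l.zero}
{\rm(i)} There is a bounded $C_0$ such that $H_{-C_0}=0$.

{\rm(ii)} For each $e\ge0$ there is an integer $C$, depending only on $\beta,m,e$, with the following property. If $N\ge C$, $g\in H_e$, and $g_v=O((z-t_1)^{\rho_1+C})$ for all $v\in V_1^1$, then $g=0$.
\end{lemma}

\begin{proof}
Let $g\in H_e$ be nonzero, for any integer $e$. The subspace $W=\{v:g_v\equiv0\}$ is invariant. Apply the Wronskian criterion and (\ref{det}) to the restriction of $Y_N$ to $W$. This gives $\delta(W)\ge-4d^2m$. Therefore $\delta(V/W)=\delta(V)-\delta(W)\le C_1$, with $C_1\ge0$ bounded.

Now apply them to $g$ on $V/W$, which has dimension $r\ge1$. We obtain a nonzero polynomial $\Pi$ with
\begin{equation}\label{deg}
0\le\deg\Pi\le\delta(V/W)+r(e+2dm)\le C_1+r(e+2dm).
\end{equation}
This is impossible for $e<-C_1-2dm$, which proves (i).

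In (ii) the $\DD_j$ preserve the order of vanishing at $t_1$, so $(z-t_1)^{Cd_1}$ divides $\Pi$. If $C>C_1+2d(e+2dm)$, this forces $d_1=0$ on $V/W$. Then $d_\infty^1=0$, and (\ref{delta}) gives $\delta(V/W)=-\kappa Nr$. This contradicts (\ref{deg}) once $\kappa N>e+2dm$.
\end{proof}

Let $X,X'$ be finite lists of elements of $\KK$ depending on the data. We say that $X'$ is \emph{piecewise rational} in $X$ if there are an integer $N_0$ and finitely many rational maps over $\qq$, depending only on $\beta$ and $m$, with the following property. Whenever $N\ge N_0$ and all ranks involved are admissible, one of the maps is defined at $X$ and takes the value $X'$ there.

This relation is transitive, and it can be differentiated in $t$. If a homogeneous linear system of bounded size has a nonzero solution, then it has one which is piecewise rational in its coefficients: choose a maximal nonvanishing minor and use Cramer's rule.

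The next result takes the place of the Toda equation.

\begin{prop}\label{p.toda}
There is a linear differential operator $\mathcal L_N$ in $t$, of bounded order, such that for large $N$ and all $\br$
\begin{equation}\label{toda}
T_{N+q,\br}=\mathcal L_N\,T_{N,\br}.
\end{equation}
Its coefficients are piecewise rational in $N,b,t$ and the derivatives of bounded order of the $T_{N-1,\br'}$ and $T_{N+q-1,\br'}$.
\end{prop}

\begin{proof}
By Propositions \ref{p.mon} and \ref{p.loc}, $G=(z-t_1)^pY_{N+q}$ lies in $H_p$. Choose $g^1,\dots,g^{2d}\in H_{2dm}$, obtained from $Y_N$ by words in the $\DD_j$, with nonzero determinant. There are boundedly many possible choices of words. Cramer's rule and (\ref{det}) with $W/W'=V$ give a nontrivial relation
\begin{equation}\label{schl}
u_0(z)\,G=\sum_{i=1}^{2d}u_i(z)\,g^i,\qquad u_i\in\KK[z],\quad\deg u_i\le C_2,
\end{equation}
with $C_2$ bounded. In every nontrivial relation of this form $u_0\ne0$, because the $g^i$ are independent.

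For arbitrary $u_i$ of degree at most $C_2$, the difference of the two sides of (\ref{schl}) lies in $H_e$ with $e=C_2+p+2dm$. By Lemma \ref{l.zero}(ii), for large $N$ the relation (\ref{schl}) is equivalent to the agreement of a bounded number of terms in the expansions at $t_1$ of the components $\Phi^1$. This is a linear system of bounded size for the coefficients of the $u_i$. Divide it by $\gamma_N$ and use (\ref{exp}). Its entries become rational in $N,b,t$ and in derivatives of bounded order of the $T_{N-1,\br'}$ and $T_{N+q-1,\br'}$. So the $u_i$ may be chosen piecewise rational in these quantities.

Finally take the component $\Psi_\br$ of (\ref{schl}), and compare the coefficients of $z^{\theta_0+\deg u_0}$ at infinity. By (\ref{exp}) the left side gives $T_{N+q,\br}$ times the leading coefficient of $u_0$. The right side gives a linear differential expression of bounded order in $T_{N,\br}$.
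\end{proof}

To close the recurrence we must eliminate the high derivatives. Let $X_N^{(L)}$ be the list formed by $N,b,t$ and all $\partial^\alpha T_{N,\br}$ with $|\alpha|\le L$.

\begin{prop}\label{p.close}
There is an $L$, depending only on $\beta$ and $m$, such that $X_N^{(L')}$ is piecewise rational in $X_N^{(L)}$ for every $L'$.
\end{prop}

\begin{proof}
\emph{Reduction by compactness.} Consider the countably many pairs $(L,R)$, with $R$ a rational map over $\qq$, and the corresponding statements $X_N^{(L+1)}=R(X_N^{(L)})$. If finitely many of these statements cover all admissible data with $N$ large, the result follows by differentiation. Otherwise there is a sequence of admissible data, with $N\to\infty$, whose $k$th term fails the first $k$ statements.

Fix a non-principal ultrafilter on this sequence, and let $\KK^*$ be the corresponding ultrapower of $\KK$. Thus $\KK^*$ is the differential field of sequences in $\KK$, two sequences being identified if they agree on a set in the ultrafilter. We show that the lists $X_N^{(L)}$, $L\ge0$, all lie in a finitely generated subfield of $\KK^*$. Subfields of finitely generated fields are finitely generated, so one of the statements then holds in $\KK^*$. It holds for infinitely many terms of the sequence, which is a contradiction.

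\emph{A basis.} Expand elements of $H_e$ at infinity, in bases of $V_\infty^0$ and $V_\infty^1$, and remove the factors $z^{\theta_0}$ and $z^{\theta_1}$. By Lemma \ref{l.zero}(i) this embeds the ultraproduct $H_e^*$ as a finite dimensional subspace of $z^e\KK^*[[1/z]]^{2d}$. On these series $\partial_j$ acts coefficientwise, and $\partial_z$ acts as $\nabla=\partial_z+\Theta/z$, where $\Theta$ is diagonal with entries $\theta_0,\theta_1$.

The coefficients of $z^e$ in elements of $H_e^*$ form a subspace of $(\KK^*)^{2d}$. It increases with $e$, since $zH_e^*\subset H_{e+1}^*$. Fix $e\ge0$ beyond which it is constant. Then
\begin{equation}\label{gen}
H_{e+k}^*=H_e^*+zH_e^*+\dots+z^kH_e^*\qquad(k\ge0).
\end{equation}
Choose a basis $h_1,\dots,h_r$ of $H_e^*$ in reduced echelon form. That is, there are coefficient positions $\pi_1,\dots,\pi_r$ with $\pi_i(h_k)=\delta_{ik}$. Let $E$ be the field generated by $N,b,t$ and all coefficients of the $h_k$.

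\emph{$E$ is finitely generated.} By (\ref{gen}), $\sigma\nabla h_k=\sum_lM_{kl}(z)h_l$, where $M$ is a matrix polynomial of degree at most $m-1$. Let $M_{m-1}$ be its coefficient of $z^{m-1}$. Fix one of the $2d$ components, with exponent $\theta$, and let $f_i\in(\KK^*)^r$ be its coefficient of $z^{e-i}$ in $(h_1,\dots,h_r)$. The equation expresses $(\theta+e-i-M_{m-1})f_i$ through $f_0,\dots,f_{i-1}$. This matrix is invertible for all but finitely many $i$. So $E$ lies in the field generated by $N,b,t$, the coefficients of $M$, and finitely many $f_i$.

\emph{$E$ is stable under $\partial_j$.} We have $\DD_jh_k\in H_{e+m}^*$. An element of this space is determined by its coefficients of $z^{e+1},\dots,z^{e+m}$ and its coefficients in the positions $\pi_i$. In all these positions $h_k$ has coefficient $0$ or $1$. So there $\DD_jh_k$ agrees with $\ell_j\nabla h_k$, whose coefficients lie in $E$. By (\ref{gen}) and linear algebra, $\DD_jh_k$ is an $E$-linear combination of the $z^ih_l$. Hence $\partial_jh_k=\DD_jh_k-\ell_j\nabla h_k$ has coefficients in $E$.

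\emph{The remaining equations are of finite type.} Write $Y_N=\sum_kc_kh_k$ with $c_k\in\KK^*$. Then (\ref{bpz}) becomes
\begin{equation}\label{lin}
\sum_{j,k}\frac{h_k}{z-t_j}\,\partial_jc_k=\sum_kc_k\tilde h_k,
\end{equation}
where the $\tilde h_k$ are series over $E$. Equating coefficients gives a first order linear system for the $c_k$ over $E$. Replace $\partial_j$ by an indeterminate $\eta_j$ on the left side. The resulting symbols generate a graded submodule of $E[\eta_1,\dots,\eta_m]^r$; let $\mathcal Q$ be the quotient. Over an algebraic closure of $E$, the fibre of $\mathcal Q$ at a point $\eta\ne0$ is dual to the space of vectors $(u_k)$ with
$$
\Big(\sum_j\frac{\eta_j}{z-t_j}\Big)\sum_ku_kh_k=0 .
$$
This space is zero, since the first factor is nonzero and the $h_k$ are independent. By the Nullstellensatz, $\mathcal Q$ vanishes in all large degrees. So every derivative of $c_k$ of large order is an $E$-linear combination of derivatives of $c_1,\dots,c_r$ of lower order.

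Thus $E$ and all derivatives of the $c_k$ generate a differential field which is finitely generated as a field. It contains the $T_{N,\br}$, because they are coefficients of $Y_N$. This completes the proof.
\end{proof}

Differentiating (\ref{toda}) and then reducing the order of the derivatives by Proposition \ref{p.close}, we arrive at the recurrence.

\begin{prop}\label{p.rec}
Let $L$ be as in Proposition \ref{p.close}, and let
$$
\mathcal X_N=\big(X_{N-1}^{(L)},X_N^{(L)},\dots,X_{N+q-1}^{(L)}\big).
$$
Then $\mathcal X_{N+1}$ is piecewise rational in $\mathcal X_N$. The length of $\mathcal X_N$ is bounded, and $T_N$ is a sum of entries of $\mathcal X_N$.
\end{prop}

\section{The $\tau$-function sequence $\{\tau_N[w]\}$}
We now prove Theorem \ref{th1}. Let $D_0$ be the length of $\mathcal X_N$, and fix $k$. By Proposition \ref{p.rec}, $(T_N,\dots,T_{N+k})$ is the image of $\mathcal X_N$ under one of finitely many rational maps. So it lies on an algebraic set $S\subset\cc^{k+1}$, defined over $\qq$, of dimension at most $D_0$. This holds for $N\ge N_0$, with $N_0$ independent of $k$, provided that the data are admissible and $b_1$ is large enough. The set $S$ does not depend on the data. By analyticity and continuity the conclusion extends to all real $t_1<\dots<t_m$, all complex $\xi_j$, all real $b_2,\dots,b_m\ge0$, and all large real $b_1$.

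Next we pass to a family containing both the line and the circle. Let $I_1,\dots,I_n$ be disjoint compact intervals with union $I$. In the case of the circle take $I\subset(-\pi,\pi)$. Put $\chi(y)=(e^{\lambda y}-1)/\lambda$ and
\begin{gather*}
\hat w(y)=\xi_j\,e^{cy}\prod_{h=1}^n(u_h-\chi(y))^{\nu_h}\quad(y\in I_j),\qquad\hat w(y)=0\quad(y\notin I),\\
F_N=\int_{y_1<\dots<y_N}\prod_l\hat w(y_l)\prod_{l<l'}\Big(\frac2\lambda\sinh\frac{\lambda(y_{l'}-y_l)}2\Big)^\beta dy .
\end{gather*}
Suppose first that $\lambda>0$ is small, the $\nu_h$ are positive, the $u_h$ are large and increasing, and $c$ is large. The substitution $x=e^{\lambda y}$ gives
\begin{equation}\label{FT}
F_N=\lambda^{-\kappa N(N-1)-N(1+\sum\nu_h)}\,T_N .
\end{equation}
Here $m=3n+1$. The first point is $t_1=0$, with $b_1=c/\lambda+\kappa-1$. The others are the end points of the intervals $e^{\lambda I_j}$, with exponent $0$, and the points $1+\lambda u_h$, with exponents $\nu_h$. The jump factors vanish off the support.

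At rank $N+j$ the prefactor in (\ref{FT}) has the form $\zeta_0\zeta_1^j\zeta_2^{j(j-1)/2}$. So $(F_N,\dots,F_{N+k})$ lies on the Zariski closure $S'$ of a polynomial image of $\cc^3\times S$, and $\dim S'\le D_0+3$.

Now let $\lambda$ range over a small disc about $0$ (for the line), or over a thin neighbourhood of the segment $[0,i]$ (for the circle). Then $\lambda^{-1}\sinh(\lambda y/2)\ne0$ for $0<y\le{\rm diam}\,I$. In particular $\chi$ is injective on the convex hull of $I$, and $\cc\setminus\chi(I)$ is connected. The conditions $u_h\notin\chi(I)$ therefore define a connected open set of complex parameters $(\lambda,u,\nu,c,\xi)$. The $F_N$ are holomorphic on its universal cover. For each $N$, the polynomials defining $S'$ vanish on an open set of real parameters, and so they vanish everywhere.

At $\lambda=0$, $F_N$ is (\ref{tau}) on the line, and at $\lambda=i$ it is (\ref{tau}) on the circle. In the two cases
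$$
\frac{\hat w'}{\hat w}=c+\sum_h\frac{\nu_h}{z-u_h},\qquad\frac{\hat w'}{\hat w}=c+\sum_h\frac{i\nu_hz}{z-1-iu_h}.
$$
These forms include every rational function with $n$ simple nonzero poles off the support and no pole at infinity. By perturbing its denominator, any $R$ of degree at most $n$ without poles on the support is a uniform limit there of such functions. As $S'$ is closed, it contains $(\tau_N[w],\dots,\tau_{N+k}[w])$ whenever $w$ is the restriction to $I$ of a weight of class $n$. Letting the $I_j$ exhaust the open intervals on which $w$ is supported, and using dominated convergence, we obtain the same for every weight of class $n$.

For $k=D_0+3$ the set $S'$ is a proper subset defined over $\qq$, which gives (\ref{rec}). The normalized averages lie on the closure of the image of $S'\times S'$ under coordinatewise division, which has dimension at most $2(D_0+3)$. Theorem \ref{th1} follows with $D=2(D_0+3)$. \hfill$\square$

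\section{The sequence $\{\tau_N(t)\}$ for irrational $\beta$}
Let $\alpha=2/\beta$ be irrational. Let $P_\lambda$ be the Jack symmetric functions with parameter $\alpha$, and $Q_\lambda$ the dual basis; $Q_\lambda$ is a positive multiple of $P_\lambda$. We use their orthogonality on the torus \cite[Ch.~VI, \S10]{Ma95}: for $N\ge|\lambda|=|\mu|$,
\begin{equation}\label{jack}
\big\langle P_\lambda(z)Q_\mu(1/z)\big\rangle_{{\rm C}\beta{\rm E}_N}=\delta_{\lambda\mu}\prod_{(i,j)\in\lambda}\frac{N+(j-1)\alpha-i+1}{N+j\alpha-i}.
\end{equation}

Since $f_0=g_0=1$, there are expansions $\prod_lf(z_l)=\sum A_\lambda P_\lambda$ and $\prod_lg(z_l)=\sum B_\lambda Q_\lambda$ with coefficients independent of $N$. Taking a single variable shows that $A_{(k)}B_{(k)}$ is a nonzero multiple of $f_kg_k$. By rotation invariance only terms of equal degree pair in (\ref{fg}). So for $N\ge k$ the coefficient of $t^k$ in $\tau_N(t)$ is a rational function $c_k(N)$, namely the sum over $|\lambda|=k$ of $A_\lambda B_\lambda$ times the product in (\ref{jack}).

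As $\alpha$ is irrational, only $\lambda=(k)$ has a denominator vanishing at $N=1-k\alpha$. Its numerator does not vanish there. Thus $c_k$ has a pole at $1-k\alpha$ whenever $f_kg_k\ne0$. We conclude that the poles of the $c_k$ meet infinitely many classes of $\cc/\zz$.

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that a relation exists for uncountably many $t$. Multiplying by factors $N-j$, we may assume that it holds for all $N\ge1$. The order $k$ and the degree may be taken to be the same for uncountably many $t$.

Form the matrix with rows indexed by $N$, whose columns are the monomials in $N,\tau_N(t),\dots,\tau_{N+k}(t)$ up to that degree. Its maximal minors are holomorphic in $|t|<1$ and have uncountably many zeros, so they vanish identically. Hence there is a nontrivial relation with coefficients holomorphic in $t$. Each Taylor coefficient of this relation is a rational function of $N$ vanishing at all large integers.

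Put $\tau(N)=\sum_ic_i(N)t^i\in\cc(N)[[t]]$. We have found a nonzero polynomial $P(X_0,\dots,X_k)$ over $\cc[N][[t]]$ which vanishes at $\boldsymbol\tau=(\tau(N),\dots,\tau(N+k))$. Choose such a $P$ of least total degree. Then its partial derivatives do not all vanish at $\boldsymbol\tau$, and we can write
$$
\frac{\partial P}{\partial X_j}(\boldsymbol\tau)=t^\nu\big(r_j(N)+O(t)\big),
$$
with rational functions $r_j$ that are not all zero. For $i>\nu$, let $\boldsymbol\tau_{<i}$ be the truncation of $\boldsymbol\tau$ modulo $t^i$. Taylor's formula at $\boldsymbol\tau$ gives
\begin{equation}\label{hur}
\sum_jr_j(N)\,c_i(N+j)=-[t^{i+\nu}]\,P(\boldsymbol\tau_{<i}).
\end{equation}
The right side is a polynomial in $N$ and in shifts of $c_0,\dots,c_{i-1}$.

Let $\Sigma\subset\cc/\zz$ be the finite set of classes containing a zero or pole of a nonzero $r_j$, or a pole of one of $c_0,\dots,c_\nu$. We show by induction that the poles of every $c_i$ lie in $\Sigma$. Suppose $c_i$ has a pole in another class, and let $x$ be its leftmost pole in that class. Let $j$ be the largest index with $r_j\ne0$. At $N=x-j$ exactly one term on the left of (\ref{hur}) is singular, while the right side is regular. This is impossible. So all poles lie in the finitely many classes of $\Sigma$, contrary to what was shown above.
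\end{proof}

The choice $f=g=e^z$ gives the PIII$'$ average. The choices $f=e^z$ or $f=(1+z/2)^\mu$, with $g=(1+z/2)^\nu$ and $\mu,\nu\notin\zz_{\ge0}$, give weights of PV and PVI type.

\section{Applications}
The Gaussian, Laguerre, Jacobi and circular weights are semi-classical. They remain so after multiplication by $(1-\xi\chi_J)|z-t|^\mu$, where $\chi_J$ is the indicator function of an interval. So for rational $\beta$, Theorem \ref{th1} gives recurrences in $N$ alone for gap probabilities, their generating functions, and moments of the characteristic polynomial in all four $\beta$-ensembles. It also applies to the $\beta$-analogues of all six averages in \cite{FW03}.

Proposition \ref{p.close} yields in addition a counterpart of the Painlev\'e differential equations. It gives a form, at finite $N$, of the extension to other $\beta$ sought in \cite{Ru13}.

\begin{prop}\label{p.ode}
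Let $\beta>0$ be rational and let $w$ be of class $n$. For $s$ in one of the intervals of $w$, put $E_N(s)=\tau_N[(1-\xi\chi_{(s,\infty)})w]$. There are integers $D,N_0$ and a nonzero integer polynomial $P$, depending only on $\beta$ and $n$, such that
$$
P\big(E_N,E_N',\dots,E_N^{(D)}\big)=0\qquad(N\ge N_0).
$$
\end{prop}

\begin{proof}
Repeat Section 4 with one more point $t_j=e^{\lambda s}$, of exponent $0$, carrying the jump. Then $\partial_s=\lambda t_j\partial_j$. By Proposition \ref{p.close}, the derivatives of $F_N$ in $s$, up to any given order, are piecewise rational in $\lambda$, the prefactor in (\ref{FT}), and $X_N^{(L)}$. They therefore lie on a fixed algebraic set whose dimension is bounded independently of that order. On bending the contour so that it passes through $s$, every limit taken in Section 4 is locally uniform for $s$ in a complex neighbourhood of the interval. So the derivatives converge too, and they stay on this set.
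\end{proof}

The polynomial $P$ does not depend on $N$. A corresponding equation for the Tracy--Widom distribution at rational $\beta$ would follow from convergence of the derivatives in the soft edge limit, which we have not proved. It also remains to find the least order of the recurrences, and their closed form.

\end{document}
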